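\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,dsfont}
\usepackage[linesnumbered,algoruled,boxed,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bF}{\bar{F}}
\newcommand{\brho}{\bar{\rho}}

\begin{document}

\title{The Minimax Regret of Bidding for Marginal Value:\\ Second-price Auctions with Arbitrary Competing Bids}
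\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study repeated second-price auctions in which the value of an ad is a treatment effect whose mean is linear in $d$ features. Wen, Hu, Han, Yao and Zhou proved a regret bound of $O(\sqrt{dT}\log^3T+d\log^5T)$ over $T$ rounds, assuming i.i.d.\ competing bids, oblivious contexts and observed payments. We determine the minimax regret up to constant factors for every $d\ge2$ and every $T$. It is $\sqrt{dT\log(2+T/d^2)}$ when $d\le\sqrt T$ and $T^{3/4}$ otherwise. The upper bound needs none of the three assumptions: an adaptive adversary may choose the contexts, the baseline outcomes and the competing bids, and the bidder never looks at a payment. The lower bound holds even when the competing bids are i.i.d.\ from a known distribution. In the original model we also attain the optimal rate with nearly $O(d^2)$ operations per round. Our algorithms use the randomized bid as an instrumental variable and estimate no propensity score.
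\end{abstract}

\section{Introduction}

An advertiser who loses a sponsored slot may still make the sale through an organic search result. The slot is therefore worth the difference between her outcome on winning and her outcome on losing. She never observes this difference, so she has to learn it from her own bids while paying for them.

Wen, Hu, Han, Yao and Zhou \cite{source} formulated this problem for repeated second-price auctions (SPAs), with a treatment effect that is linear in a $d$-dimensional context. They proved that the regret is $O(\sqrt{dT}\log^3T+d\log^5T)$, and that it is $\Omega(\sqrt{dT})$ when $T\ge d^2$. Their algorithm learns the distribution of the highest other bid (HOB) from the payments and uses it as a propensity score. Accordingly, it needs i.i.d.\ HOBs whose distribution satisfies a known regularity condition, and it needs oblivious contexts. In practice competitors react to the context and to the past, and \cite[Appendix B]{source} leaves even context-dependent HOBs unresolved.

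We distinguish three kinds of feedback. In each of them the bidder sees whether she won and sees her realized outcome.
\begin{itemize}
\item \textit{Full-information}: the HOB is revealed after every auction.
\item \textit{Payment}: the HOB is revealed after a win. This is called binary feedback in \cite{source}.
\item \textit{Win-loss}: the HOB is never revealed.
\end{itemize}
We show that the minimax regret has the same order under all three, with or without a model for the HOBs. Our contributions are the following.
\begin{itemize}
\item \textbf{(Optimal regret)} We close the logarithmic gap left in \cite{source} by improving both bounds. The result covers every $d\ge2$ and every $T$, including the range $d>\sqrt T$, where the rate is $T^{3/4}$.
\item \textbf{(Arbitrary competition)} The optimal rate is attained under win-loss feedback against adaptively chosen contexts and HOBs. With the same feedback, the regret in first-price auctions grows like $T^{2/3}$ \cite{whz}. Hence the advantage of SPAs does not depend on the information contained in the payment.
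\item \textbf{(General value models)} The upper bound follows from an oracle inequality for an arbitrary class $\Fcal$ of value functions. It holds with high probability and tolerates misspecification. For a finite class containing the truth it gives regret $O(\sqrt{T\log|\Fcal|})$.
\item \textbf{(Efficient implementation)} A second algorithm takes $O(d^2+\log^2T)$ operations per round. It is minimax optimal in the model of \cite{source}. Against arbitrary HOBs and under win-loss feedback, it loses a factor of at most $O(\sqrt{\log(d\log T)})$.
\end{itemize}

\subsection{Related Work}

\paragraph{Bidding with an unknown value}
SPAs in which the value is observed upon winning are studied in \cite{weed,feng,achddou}, and the first two of these allow adversarial HOBs. There the loser's outcome is zero and there are no contexts. Waisman, Nair and Carrion \cite{waisman} model the value as a treatment effect and propose Thompson sampling for it. Regret bounds for this model were obtained for first-price auctions in \cite{whz} and for SPAs in \cite{source}, which is the work closest to ours.

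\paragraph{Baselines and instruments}
Centering a randomized action to cancel an arbitrary baseline is the basic device of semiparametric bandits \cite{greenewald,kws}. In those problems the learner knows the probability of treatment. Here it depends on an unseen HOB, so the bid is only an instrument, as in bandits with noncompliance \cite{kallus,dvb}. Our instrument can be arbitrarily weak and its strength can change in every round. We use the fact that a weak instrument is also a cheap one.

\paragraph{Linear contextual bandits}
For a constant number of arms, Foster and Rakhlin \cite{fr} obtain regret $O(\sqrt{dT\log T})$ with adaptive contexts. With many arms, adaptive contexts are provably more costly \cite{jin}; our continuum of bids incurs no such cost. Li, Wang and Zhou \cite{lwz} showed that a factor $\sqrt{\log T}$ is necessary in linear contextual bandits. Our lower bound adapts their idea of revealing the parameter in stages through growing contexts.

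\paragraph{Algorithmic tools}
Our first algorithm scores a hypothesis by a squared error and an optimistic term. This follows Feel-Good Thompson sampling \cite{zhang}, which Zhang and Luo \cite{zl} applied to the seller's side of pay-per-click auctions, where the bids are observed. In our problem neither term is observable. The covariance bound behind our score is in the spirit of the information ratio \cite{rvr}. The update combines Catoni's influence function \cite{catoni} with a variance bonus as in Exp3.P \cite{acfs}, and the Gaussian comparator is as in \cite{kakade}. Our second algorithm is an online Newton step \cite{hak} with randomized curvature estimates of either sign, as used in bandit convex optimization \cite{fokkema,suggala}.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, $z_+=\max\{z,0\}$ and $\|x\|_A=\sqrt{x^\top Ax}$. The projection of $z$ onto $[-1,1]$ is $\clip(z)$. Logarithms are natural unless a base is shown, and $O(\cdot)$ hides universal constants. The complexity of the problem is measured by
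\begin{equation}\label{eq:gamma}
\Gamma:=d_T\log\Big(2+\frac{T}{d_T^2}\Big),\qquad d_T:=\min\{d,\sqrt T\}.
\end{equation}
Thus $\sqrt{\Gamma T}$ equals $\sqrt{dT\log(2+T/d^2)}$ if $d\le\sqrt T$, and equals $\sqrt{\log3}\;T^{3/4}$ otherwise.

\subsection{Organization}
Section \ref{sec:formulation} states the model and the theorems. Section \ref{sec:general} gives the algorithm for arbitrary HOBs, and Section \ref{sec:efficient} gives the efficient algorithm. The appendices prove the lemmata and the lower bound.

\section{Problem Formulation and Main Results}\label{sec:formulation}

\subsection{Problem Formulation}

The horizon $T$ is known. In round $t$ the bidder sees a context $x_t\in\R^d$ with $\|x_t\|_2\le1$ and submits a bid $b_t\in[0,1]$. Nature chooses an HOB $m_t\in[0,1]$, a winning outcome $v_{t,1}\in[0,1]$ and a baseline outcome $v_{t,0}\in[0,1]$. With $\Delta v_t:=v_{t,1}-v_{t,0}$, a bid $b$ earns
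\[
r_t(b):=v_{t,0}+\ind[b\ge m_t](\Delta v_t-m_t).
\]
Under win-loss feedback the bidder observes only
\[
W_t:=\ind[b_t\ge m_t],\qquad Y_t:=v_{t,0}+W_t\Delta v_t .
\]
Let $\Hcal_t$ be the $\sigma$-field generated by $x_t$ and by all variables of earlier rounds, observed or not. Nature may choose $x_t$ from the past and may choose $(m_t,v_{t,0},v_{t,1})$ from $\Hcal_t$. The randomness that the bidder draws in round $t$ is independent of $(\Hcal_t,m_t,v_{t,0},v_{t,1})$. We put
\[
\E_t[\,\cdot\,]:=\E[\,\cdot\mid\Hcal_t,m_t],\qquad \mu_t:=\E_t[\Delta v_t]\in[-1,1].
\]

\begin{assumption}[Linear model]\label{as:linear}
There is an unknown $\theta_*\in\R^d$ with $\|\theta_*\|_2\le1$ such that $\mu_t=\theta_*^\top x_t$ for all $t$.
\end{assumption}

This is the only assumption of our main theorem. It permits any dependence between the baseline and the HOB. The next assumption is used only for the efficient algorithm and in the lower bound.

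\begin{assumption}[Stochastic HOB]\label{as:iid}
Each $m_t$ is independent of $\Hcal_t$ and has the same unknown distribution $G$.
\end{assumption}

The truthful bid $b_t^*:=(\mu_t)_+$ maximizes $\E_t[r_t(b)]$ \cite{vickrey}. The regret of an algorithm $\pi$ is
\[
R(\pi):=\E\Big[\sum_{t=1}^T r_t(b_t^*)-r_t(b_t)\Big].
\]

\paragraph{The model of \cite{source}.}
In that model the HOB is drawn independently of the outcomes; this is used in its formula for the expected payoff. After conditioning on its oblivious context sequence, the model satisfies Assumptions \ref{as:linear} and \ref{as:iid}, and its regret equals ours. It has payment feedback. It further requires $G$ to be $(\omega,\lambda)$-locally bounded for known $\omega,\lambda\in(0,1)$, which means that the CDF increases by at most $\lambda$ over any interval of length $\omega$.

\subsection{Main Results}

\begin{theorem}\label{thm:upper}
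Suppose Assumption \ref{as:linear} holds. Under win-loss feedback, there is an algorithm $\pi$ such that, for all $d,T\ge1$,
\[
R(\pi)\le100\sqrt{\Gamma T}.
\]
\end{theorem}

The next theorem shows that this cannot be improved, even in the most favorable setting.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $T\ge1$ and $\alpha\in(0,1]$. Let the HOBs be i.i.d.\ from the known distribution $G_\alpha:=(1-\alpha)\mathrm{Unif}[0,1]+\alpha\delta_{1/4}$. For every algorithm $\pi$ with full-information feedback, there are a parameter $\theta_*$, a deterministic context sequence and independent outcomes satisfying Assumption \ref{as:linear} such that
\[
R(\pi)\ge10^{-4}\alpha\sqrt{\Gamma T}.
\]
\end{theorem}

For any $\omega<\lambda$, the distribution $G_{\lambda-\omega}$ is $(\omega,\lambda)$-locally bounded. Hence, for fixed $\omega<\lambda$, the minimax regret in the model of \cite{source} is $\Theta(\sqrt{\Gamma T})$.

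The algorithm of Theorem \ref{thm:upper} maintains a distribution on $\R^d$ that we do not know how to sample from in time polynomial in $d$. Our last result addresses computation.

\begin{theorem}\label{thm:efficient}
Suppose Assumption \ref{as:linear} holds. There are algorithms using $O(d^2+\log^2T)$ amortized arithmetic operations per round with the following guarantees.
\begin{enumerate}
\item[(a)] Under Assumption \ref{as:iid} and payment feedback, $R(\pi)=O(\sqrt{\Gamma T})$ for every $G$.
\item[(b)] For arbitrary HOBs and win-loss feedback, $R(\pi)=O\big(\sqrt{\Gamma T\log(2\Gamma)}\big)$.
\end{enumerate}
\end{theorem}

Table \ref{tab:regrets} compares these results with the previous bounds.

\begin{table}[h]
\centering
\caption{Regret in SPAs for $d\ge2$, with $\Gamma$ as in \eqref{eq:gamma}}\label{tab:regrets}
\begin{tabular}{lcc}
\toprule
 & I.i.d.\ HOBs, payment & Arbitrary HOBs, win-loss\\
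\midrule
Upper bound of \cite{source} & $O(\sqrt{dT}\log^3T+d\log^5T)$ & not covered\\
Lower bound of \cite{source}, $T\ge d^2$ & $\Omega(\sqrt{dT})$ & $\Omega(\sqrt{dT})$\\
\midrule
Minimax regret (Thms.\ \ref{thm:upper}, \ref{thm:lower}) & $\Theta(\sqrt{\Gamma T})$ & $\Theta(\sqrt{\Gamma T})$\\
Efficient algorithm (Thm.\ \ref{thm:efficient}) & $O(\sqrt{\Gamma T})$ & $O(\sqrt{\Gamma T\log(2\Gamma)})$\\
\bottomrule
\end{tabular}
\end{table}

\section{Bidding without Propensity Scores}\label{sec:general}

\subsection{The Bid as an Instrument}

One convention removes all boundary cases. Our algorithms produce \emph{nominal} bids in $[-5,5]$ and submit the nearest point of $[0,1]$. If $m_t>0$, the nominal and the submitted bid win together. If $m_t=0$, every bid wins and the round has no regret; we then recode $m_t$ as $-6$. From now on $b_t$ is the nominal bid and $m_t$ is the recoded HOB. In all cases $W_t=\ind[b_t\ge m_t]$, and
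\begin{equation}\label{eq:rho}
R(\pi)=\E\sum_{t=1}^T\rho_t(b_t),\qquad
\rho_t(b):=(\mu_t-m_t)\big(\ind[\mu_t\ge m_t]-\ind[b\ge m_t]\big)\in[0,2].
\end{equation}

Let $h$ be a bounded function of $\Hcal_t$ and of the bidder's randomness in round $t$. Given $(\Hcal_t,m_t)$, the pair $(h,W_t)$ is independent of $(v_{t,0},v_{t,1})$. Since $Y_t=v_{t,0}+W_t\Delta v_t$, we obtain
\begin{equation}\label{eq:iv}
\E_t[h]=0\quad\Longrightarrow\quad\E_t[hY_t]=\mu_t\,\E_t[hW_t].
\end{equation}
The strength $\E_t[hW_t]$ of the instrument is unknown and may be zero. We never divide by it. Instead we choose $h$ so that the regret of a round is small whenever the strength is small.

\subsection{A Surrogate Gain}

Let $\Fcal$ be a measurable family of functions from contexts to $[-1,1]$. Fix a prior $p_1$ on $\Fcal$ and an accuracy $\epsilon\in(0,1/2]$. The algorithm maintains a distribution $p_t$ on $\Fcal$. We drop the index $t$ when discussing a single round.

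Let $F$ be the law of the prediction $a=f(x_t)$ for $f\sim p_t$. The bidder can compute
\[
\ba:=\E_F[a],\qquad\sigma^2:=\Var_F(a)+\epsilon^2,\qquad\bF(s):=\Prob_F(a>s).
\]
The following quantities depend on $m$ and are unknown to her:
\[
S:=\Prob_F(a\ge m),\qquad K:=\Cov_F\big(a,\ind[a\ge m]\big),\qquad\brho:=\E_F[\rho(a)].
\]
Here $\brho$ is the regret of bidding a sample from $F$, and $K$ is the strength of the instrument $a-\ba$. We score a prediction $a$ by
\begin{equation}\label{eq:gain}
g(a):=(a-m)_+-Sa-\frac{K}{\sigma^2}(a-\mu)^2 .
\end{equation}
The first two terms favor predictions that promise a large improvement over the current policy. The last term is a squared error weighted by the strength of the instrument.

\begin{lemma}[Surrogate inequality]\label{lem:surrogate}
For every $a\in[-1,1]$,
\[
\brho\le g(a)-\E_F[g]+\epsilon+\frac{(a-\mu)^2}{\epsilon}.
\]
\end{lemma}

It therefore suffices to compete with an accurate prediction in terms of $g$.

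\subsection{Estimating the Gain from Wins and Losses}

The quadratic term of \eqref{eq:gain} can be estimated through \eqref{eq:iv}. The term $(a-m)_+$ seems to require the HOB, but it is an integral of the win indicators $\ind[s\ge m]$ over $s<a$. We estimate it by occasionally \emph{probing} a uniformly drawn bid $s$, at a rate that reflects how much the predictions disagree about $s$. Put
\[
\kappa(s):=\bF(s)\big(1-\bF(s)\big)+\epsilon^2\le\frac12,\qquad
P:=1-\frac12\int_{-1}^1\kappa(s)\,\mathrm ds\ge\frac12 .
\]
In Algorithm \ref{alg:general}, $P$ is the probability of a \emph{sample} round. The estimate of the gain and its variance proxy are
\begin{align}
\hg(a)&:=\begin{cases}
\dfrac{2W\big(\ind[b<a]-\bF(b)\big)}{\kappa(b)}&\text{in a probe round},\\[2ex]
-\dfrac{a-\ba}{P}\Big(W+\dfrac{b-\ba}{\sigma^2}\big((a+\ba)W-2Y\big)\Big)&\text{in a sample round},
\end{cases}\label{eq:ghat}\\
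V(a)&:=\frac{54(a-\ba)^2}{\sigma^2}+2\int_{-1}^1\frac{(\ind[s<a]-\bF(s))^2}{\kappa(s)}\,\mathrm ds.\label{eq:V}
\end{align}

\begin{algorithm}[t]\caption{Exponential Weights with Instrumented Bids}\label{alg:general}
\textbf{Input:} prior $p_1$ on $\Fcal$, accuracy $\epsilon\in(0,1/2]$. Set $\eta\gets\epsilon/15$ and $\psi(z):=1+z+z^2/2$.

\For{$t=1,\dots,T$}{
Observe $x_t$, form $F$ and $\kappa$, and draw $U\sim\mathrm{Unif}[-1,1]$.

With probability $\kappa(U)$ bid $b_t=U$ (\emph{probe}). Otherwise bid a fresh draw $b_t\sim F$ (\emph{sample}).

Observe $(W_t,Y_t)$ and form $\hg_t$ and $V_t$ by \eqref{eq:ghat} and \eqref{eq:V}.

Set $p_{t+1}(\mathrm df)\propto Q_t(f)\,p_t(\mathrm df)$, where $Q_t(f):=\psi\big(\eta\hg_t(f(x_t))\big)\exp\big(\eta^2V_t(f(x_t))/2\big)$.
}
\end{algorithm}

The next two lemmata say that probing is cheap and that it is frequent enough.

\begin{lemma}[Cost of probing]\label{lem:probe}
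In every round, $\E_t[\rho_t(b_t)]\le2\brho_t+\epsilon$.
\end{lemma}

\begin{lemma}[Mean and variance]\label{lem:estimator}
The difference $\E_t[\hg(a)]-g(a)$ does not depend on $a\in[-1,1]$. Moreover,
\[
\E_t[\hg(a)^2]\le V(a)\le\eta^{-2}\qquad\text{and}\qquad\E_F[V]\le58 .
\]
\end{lemma}

The estimates take both signs and can be much larger than $1/\eta$. This is why the update uses $\psi$ in place of the exponential: its analysis needs only second moments.

\begin{lemma}[Regret in the surrogate gain]\label{lem:ew}
For every fixed distribution $q$ on $\Fcal$, there are positive random variables $M,M'$, each with mean at most $1$, such that
\[
\sum_{t=1}^T\Big(\E_{f\sim q}\,g_t(f(x_t))-\E_{f\sim p_t}\,g_t(f(x_t))\Big)\le\frac{\KL(q\|p_1)+\log(MM')}{\eta}+348\,\eta T .
\]
\end{lemma}

\subsection{Regret Analysis}

The lemmata combine into a bound that makes no assumption on $\mu_t$.

\begin{theorem}\label{thm:oracle}
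Fix a distribution $q$ on $\Fcal$ and let
\[
C(q):=\KL(q\|p_1)+\sum_{t=1}^T\E_{f\sim q}\big(f(x_t)-\mu_t\big)^2 .
\]
Algorithm \ref{alg:general} satisfies
\[
R(\pi)\le50\,\epsilon T+\frac{30\,\E[C(q)]}{\epsilon}.
\]
For every $\delta\in(0,1)$, with probability at least $1-\delta$ it also satisfies
\[
\sum_{t=1}^T\rho_t(b_t)\le100\,\epsilon T+\frac{60\,\big(C(q)+3\log(3/\delta)\big)}{\epsilon}.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:surrogate} with $a=f(x_t)$, average over $f\sim q$ and sum over $t$. With Lemmata \ref{lem:probe} and \ref{lem:ew} and $\eta=\epsilon/15$, this gives
\[
\sum_{t=1}^T\E_t[\rho_t(b_t)]\le\Big(1+2+\frac{2\cdot348}{15}\Big)\epsilon T+\frac{30}{\epsilon}\big(C(q)+\log(MM')\big).
\]
The coefficient of $\epsilon T$ is less than $50$. By Jensen's inequality $\E\log M\le0$ and $\E\log M'\le0$, which proves the first claim.

Since $\rho_t/2\in[0,1]$, we have $\E_t[e^{\rho_t(b_t)/2}]\le1+\frac{e-1}{2}\E_t[\rho_t(b_t)]\le e^{\E_t[\rho_t(b_t)]}$. Hence $M'':=\exp\sum_t\big(\rho_t(b_t)/2-\E_t[\rho_t(b_t)]\big)$ has mean at most $1$. By Markov's inequality, $M$, $M'$ and $M''$ are all at most $3/\delta$ with probability at least $1-\delta$. The second claim follows.
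\end{proof}

For example, suppose $2\le|\Fcal|<\infty$ and $\mu_t=f_*(x_t)$ for some $f_*\in\Fcal$. Take a uniform prior, $q=\delta_{f_*}$ and $\epsilon=\min\{1/2,\sqrt{\log|\Fcal|/T}\}$. Together with the trivial bound $2T$, this gives $R(\pi)\le80\sqrt{T\log|\Fcal|}$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $\Gamma>T/4$, every algorithm has regret at most $2T\le4\sqrt{\Gamma T}$. Otherwise run Algorithm \ref{alg:general} with $\epsilon=\sqrt{\Gamma/T}$, the functions $f_\theta(x)=\clip(\theta^\top x)$ and the prior $\theta\sim\mathcal N(0,I/d_T)$. Take $q=\mathcal N(\theta_*,\varsigma^2I)$ with $\varsigma^{-2}=d_T+2T/d$. Clipping does not increase the distance to $\mu_t$, so each squared error is at most $\varsigma^2$. Therefore
\begin{align*}
C(q)&\le\frac{d_T\|\theta_*\|_2^2}{2}+\frac d2\big(d_T\varsigma^2-1-\log(d_T\varsigma^2)\big)+T\varsigma^2\\
&=\frac{d_T\|\theta_*\|_2^2}{2}+\frac d2\log\Big(1+\frac{2T}{d\,d_T}\Big)\le\frac32\Gamma .
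\end{align*}
The last step uses $\log(1+2y)\le2\log(1+y)$ and Lemma \ref{lem:gamma}. Theorem \ref{thm:oracle} now gives $R(\pi)\le95\sqrt{\Gamma T}$.
\end{proof}

\section{An Efficient Implementation}\label{sec:efficient}

\subsection{Perturbed Bids and Newton Steps}

Algorithm \ref{alg:newton} keeps only a vector $\theta$ and a matrix $A$. It bids the current prediction $c$, and with probability of order $\sigma^2/w^2$ it perturbs the bid by $\pm w$. Here $\sigma$ is the current uncertainty, and $w$ ranges over a set $\Scal$ of dyadic scales. The perturbation is the instrument. The projection in Line 3 is the $\|\cdot\|_A$-projection onto the slab $\{\theta:|\theta^\top x_t|\le1\}$, which contains $\theta_*$. The probabilities in Line 5 sum to at most $2/3$.

\begin{algorithm}[t]\caption{Newton Steps with Instrumented Bids}\label{alg:newton}
\textbf{Input:} $0<\eta\le\epsilon\le1/8$ and a rule for choosing scales. Set $\theta\gets0$ and $A\gets d_TI$.

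\For{each round $t$}{
Observe $x_t$. Set $s\gets\|x_t\|_{A^{-1}}$ and $c\gets\clip(\theta^\top x_t)$. If $c\ne\theta^\top x_t$, set $\theta\gets\theta+(c-\theta^\top x_t)A^{-1}x_t/s^2$.

Set $\tau\gets\max\{s,\epsilon\}$, $\sigma\gets\min\{\tau,1\}$ and $\Wcal\gets\{\sigma,2\sigma,4\sigma,\dots\}\cap(0,4)$. Choose $\Scal\subseteq\Wcal$ by the rule.

Draw $\zeta$ with $\Prob(\zeta=w)=\Prob(\zeta=-w)=\sigma^2/(4w^2)$ for each $w\in\Scal$, and $\zeta=0$ otherwise.

Bid $b_t=c+\zeta$, observe $(W_t,Y_t)$ and set $h\gets\zeta/\tau^2$.

Update $A\gets A+\eta hW_t\,x_tx_t^\top$, and then $\theta\gets\theta+\eta h(Y_t-cW_t)A^{-1}x_t$.
}
\end{algorithm}

For the analysis of a round, define
\[
e:=c-\mu,\qquad I(w):=(c-w,c+w],\qquad H:=\sum_{w\in\Scal}\frac{\ind[m\in I(w)]}{4w}.
\]
Here $e$ is the prediction error, and $H$ measures the strength of the instrument. The rule for $\Scal$ may depend on anything the bidder has seen before Line 5.

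\begin{lemma}[Weighted error]\label{lem:potential}
Suppose $|\Scal|\le N$ in every round, where $N\ge1$. Let $\epsilon=\sqrt{\Gamma/T}\le1/8$ and $\eta=\epsilon/\sqrt N$. Then $A$ remains positive definite, and over any run of at most $T$ rounds,
\[
\E\sum_tH_t(e_t^2+\sigma_t^2)\le36\sqrt{N\Gamma T}.
\]
\end{lemma}

The set $\Wcal$ has an element in $[2,4)$, and $|e|\le2$. So we may define $w_e$ as the smallest element of $\Wcal$ that is at least $|e|$.

\begin{lemma}[Regret of one round]\label{lem:round}
We have $w_e\le\max\{\sigma,2|e|\}$ and $|e|w_e\le2(e^2+\sigma^2)$. Moreover,
\[
\E_t[\rho_t(b_t)]\le|e|\,\ind[m\in I(w_e)]+3H(e^2+\sigma^2).
\]
\end{lemma}

\subsection{Scale Selection}

The last term in Lemma \ref{lem:round} is controlled by Lemma \ref{lem:potential}. For the first term we would like to include $w_e$ in $\Scal$, but $e$ is unknown and each extra scale increases $N$. We give two remedies.

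\paragraph{Stochastic HOBs.}
A single scale suffices if the HOB has nearly the largest average density at that scale. To find such a scale we need $G$ only up to constant factors, because \eqref{eq:iv} holds for any choice of scale. We bid $1$ in the first $n$ rounds, and let $\hG$ be the empirical distribution of the recoded payments. We view $G$ and $\hG$ as measures on the recoded HOB. In the remaining rounds we run Algorithm \ref{alg:newton} with $N=1$ and
\begin{equation}\label{eq:rule-iid}
\Scal=\{w_*\},\qquad w_*\in\arg\max_{w\in\Wcal}\frac{\hG(I(w))-\xi}{w},
\end{equation}
where $n:=\lceil\sqrt{T\log_2(2T)}\,\rceil\le T$ and $\xi:=6\log_2(2T)/n$.

\begin{lemma}[Coarse HOB estimation]\label{lem:intervals}
Under Assumption \ref{as:iid}, with probability at least $1-1/T$, every interval $I$ satisfies
\[
G(I)\le2\hG(I)+\xi\qquad\text{and}\qquad\hG(I)\le2G(I)+\xi .
\]
\end{lemma}

\paragraph{Arbitrary HOBs.}
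Here we use every scale that the error can plausibly reach. With $B:=20\Gamma$, we take
\begin{equation}\label{eq:rule-adv}
\Scal=\{w\in\Wcal:w\le2B\sigma\},\qquad N=\log_2(4B).
\end{equation}

\begin{lemma}[Size of the error]\label{lem:radius}
Use \eqref{eq:rule-adv} with the parameters of Lemma \ref{lem:potential}, and suppose $32\epsilon\log(2T)\le1$. With probability at least $1-1/(2T)$, we have $|e_t|\le B\sigma_t$ for all $t$.
\end{lemma}

\subsection{Regret Analysis}

\begin{proof}[Proof of Theorem \ref{thm:efficient}]
The regret is at most $2T$ and $\Gamma\ge1$, so we may assume that $T$ exceeds a universal constant. Since $\Gamma\le2\sqrt T$ by Lemma \ref{lem:gamma}, the choice $\epsilon=\sqrt{\Gamma/T}$ then satisfies $32\epsilon\log(2T)\le1$, and in particular $\epsilon\le1/8$.

(a) Use \eqref{eq:rule-iid}. The event of Lemma \ref{lem:intervals} is determined by the first $n$ rounds. On this event, in every later round,
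\[
G(I(w_e))\le2\big(\hG(I(w_e))-\xi\big)+3\xi
\le\frac{2w_e}{w_*}\big(\hG(I(w_*))-\xi\big)+3\xi
\le\frac{4w_e}{w_*}G(I(w_*))+3\xi .
\]
The variables $c,e,\sigma,w_e,w_*$ are $\Hcal_t$-measurable, and $\E[H\mid\Hcal_t]=G(I(w_*))/(4w_*)$. Hence Lemma \ref{lem:round} and $|e|\le2$ give
\[
\E[\rho_t(b_t)\mid\Hcal_t]\le\big(16|e|w_e+3(e^2+\sigma^2)\big)\E[H\mid\Hcal_t]+6\xi
\le35\,\E[H(e^2+\sigma^2)\mid\Hcal_t]+6\xi .
\]
The first $n$ rounds cost at most $2n$, and the failure event costs at most $2$. By Lemma \ref{lem:potential},
\[
R(\pi)\le2n+2+6\xi T+35\cdot36\sqrt{\Gamma T}.
\]
This is $O(\sqrt{\Gamma T})$ because $\log(2T)\le2\Gamma$.

(b) Use \eqref{eq:rule-adv}. If $|e|\le B\sigma$, then $w_e\le2B\sigma$, so $w_e\in\Scal$ and $\ind[m\in I(w_e)]\le4w_eH$. Lemma \ref{lem:round} then gives $\E_t[\rho_t(b_t)]\le11H(e^2+\sigma^2)$. By Lemmata \ref{lem:potential} and \ref{lem:radius},
\[
R(\pi)\le11\cdot36\sqrt{N\Gamma T}+1=O\big(\sqrt{\Gamma T\log(2\Gamma)}\big).
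\]

In both cases $A^{-1}$ is updated in $O(d^2)$ operations by the Sherman--Morrison formula, and $|\Wcal|=O(\log T)$. In (a) we sort the $n$ payments once, after which each $\hG(I(w))$ takes two binary searches.
\end{proof}

\section{Conclusion}

For $d\ge2$, the minimax regret of causal bidding in SPAs is of order $\sqrt{\Gamma T}$. It is the same whether the HOBs are i.i.d.\ from a known distribution and fully revealed, or adversarial and never revealed. We use payments only to reach this rate efficiently. Two questions remain. We do not know whether a polynomial-time algorithm can remove the factor $\sqrt{\log(2\Gamma)}$ for arbitrary HOBs. Also, our lower bound uses an intercept coordinate, so it does not decide whether the logarithm is necessary when $d=1$.

\appendix

\section{Proof of Lemma \ref{lem:surrogate}}
\begin{proof}
Write $v:=\Var_F(a)$. The map $a\mapsto\ind[a\ge m]$ is nondecreasing and has variance at most $1/4$. Hence $0\le K\le\sqrt v/2$, and
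\begin{equation}\label{eq:K}
\frac K{\sigma^2}\le\frac{\sqrt v}{2(v+\epsilon^2)}\le\frac1{4\epsilon}.
\end{equation}
Let $\phi(a):=(a-m)_+-Sa$. By the definition of $K$,
\[
\E_F[\phi]=\E_F\big[a\,\ind[a\ge m]\big]-mS-S\ba=K-mS .
\]
By \eqref{eq:rho}, $\brho=(\mu-m)_+-S(\mu-m)$. Therefore $\phi(\mu)-\E_F[\phi]=\brho-K$. Since $\E_F[(a-\mu)^2]\ge v$,
\[
g(\mu)-\E_F[g]\ge\brho-K+\frac{Kv}{\sigma^2}=\brho-\frac{K\epsilon^2}{\sigma^2}\ge\brho-\frac\epsilon4 .
\]
Finally, $\phi$ is $1$-Lipschitz, so \eqref{eq:K} gives
\[
g(\mu)-g(a)\le|a-\mu|+\frac{(a-\mu)^2}{4\epsilon}\le\frac\epsilon2+\frac{3(a-\mu)^2}{4\epsilon}.
\]
The last two displays imply the claim.
\end{proof}

\section{Proof of Lemma \ref{lem:probe}}
\begin{proof}
We first show that $\bF(s)(1-\bF(s))\rho(s)\le\brho$ for every $s\in[-1,1]$.
\begin{itemize}
\item If $\mu\ge m$, then $\rho(s)=(\mu-m)\ind[s<m]$ and $\brho=(\mu-m)(1-S)$. For $s<m$ we have $1-\bF(s)\le1-S$.
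\item If $\mu<m$, then $\rho(s)=(m-\mu)\ind[s\ge m]$ and $\brho=(m-\mu)S$. For $s\ge m$ we have $\bF(s)\le S$.
\end{itemize}
Since $\rho\le2$, it follows that $\kappa(s)\rho(s)\le\brho+2\epsilon^2$. Hence
\[
\E_t[\rho(b)]=P\brho+\frac12\int_{-1}^1\kappa(s)\rho(s)\,\mathrm ds\le2\brho+2\epsilon^2\le2\brho+\epsilon.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:estimator}}
\begin{proof}
A probe at $s$ has density $\kappa(s)/2$ on $[-1,1]$. So probe rounds contribute
\[
\int_{-1}^1\ind[s\ge m]\big(\ind[s<a]-\bF(s)\big)\,\mathrm ds
\]
to $\E_t[\hg(a)]$. Up to a term that does not depend on $a$, this equals $(a-m)_+$; this is also true when $m=-6$.

For sample rounds, let $h:=\ind[\text{sample}]\,(b-\ba)/P$. Then $\E_t[h]=0$ and $\E_t[hW]=K$, so $\E_t[hY]=K\mu$ by \eqref{eq:iv}. Also $\E_t[\ind[\text{sample}]\,W/P]=S$. Thus sample rounds contribute
\[
-(a-\ba)\Big(S+\frac K{\sigma^2}(a+\ba-2\mu)\Big)=-S(a-\ba)-\frac K{\sigma^2}\big((a-\mu)^2-(\ba-\mu)^2\big).
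\]
Adding the two contributions proves the first claim.

The contribution of probe rounds to $\E_t[\hg(a)^2]$ is at most the second term of \eqref{eq:V}. For sample rounds, we use $|(a+\ba)W-2Y|\le4$, $\E_F[(b-\ba)^2]\le\sigma^2$ and $\sigma^2\le5/4$. By Minkowski's inequality, their contribution is at most
\[
\frac{(a-\ba)^2}{P}\Big(1+\frac4\sigma\Big)^2\le\frac{2(\sigma+4)^2(a-\ba)^2}{\sigma^2}\le\frac{54(a-\ba)^2}{\sigma^2}.
\]
Hence $\E_t[\hg(a)^2]\le V(a)$. Both $\sigma^2$ and $\kappa$ are at least $\epsilon^2$, so $V(a)\le(216+4)/\epsilon^2\le\eta^{-2}$. Finally, $\E_F[(\ind[s<a]-\bF(s))^2]=\bF(s)(1-\bF(s))\le\kappa(s)$, so $\E_F[V]\le54+4$.
\end{proof}

\section{Proof of Lemma \ref{lem:ew}}
\begin{proof}
Write $\langle p,\varphi\rangle:=\int\varphi\,\mathrm dp$, and put
\[
y_t(f):=\eta\,\E_t[\hg_t(f(x_t))],\qquad z_t(f):=\eta^2V_t(f(x_t)).
\]
By Lemma \ref{lem:estimator}, $y_t^2\le z_t\le1$. We bound the conditional means of $Q_t$ and of $1/Q_t$. First,
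\[
\E_t[Q_t]\le(1+y_t+z_t/2)\,e^{z_t/2}\le e^{y_t+z_t}\le1+y_t+6z_t .
\]
The last step uses $e^u\le1+u+\frac54u^2$ for $u\le2$, together with $(y_t+z_t)^2\le4z_t$. Second, $\psi$ is positive and $\psi(u)\psi(-u)=1+u^4/4\ge1$. Hence $1/\psi(u)\le\psi(-u)$, and
\[
\E_t[1/Q_t]\le(1-y_t+z_t/2)\,e^{-z_t/2}\le e^{-y_t}.
\]
The objects $p_t$, $y_t$ and $z_t$ are determined by $(\Hcal_t,m_t)$. By the tower property, both
\[
M:=\prod_{t=1}^T\langle p_t,Q_t\rangle\,e^{-\langle p_t,\,y_t+6z_t\rangle}
\qquad\text{and}\qquad
M':=\Big\langle q,\prod_{t=1}^T\frac{e^{y_t}}{Q_t}\Big\rangle
\]
have mean at most $1$. The update rule gives $\prod_t\langle p_t,Q_t\rangle=\langle p_1,\prod_tQ_t\rangle$, and each $\log Q_t$ is bounded. Jensen's inequality and the Gibbs variational principle now yield
\begin{align*}
\sum_t\langle q,y_t\rangle&\le\log M'+\sum_t\langle q,\log Q_t\rangle\\
&\le\log M'+\KL(q\|p_1)+\log\Big\langle p_1,\prod_tQ_t\Big\rangle\\
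&=\log(MM')+\KL(q\|p_1)+\sum_t\langle p_t,\,y_t+6z_t\rangle .
\end{align*}
By Lemma \ref{lem:estimator}, $\langle p_t,6z_t\rangle\le348\eta^2$, and $y_t(f)-\eta g_t(f(x_t))$ does not depend on $f$. Dividing by $\eta$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lem:potential}}\label{app:potential}
\begin{proof}
Fix a round and put $\beta:=\sigma^2/\tau^2\le1$. The instrument $h$ is symmetric, so $\E_t[h]=0$. Also $\ind[c+w\ge m]-\ind[c-w\ge m]=\ind[m\in I(w)]$. Together with \eqref{eq:iv}, this gives
\begin{equation}\label{eq:moments}
\E_t[hW]=\beta H,\qquad\E_t[h(Y-cW)]=-\beta He,\qquad\E_t[h^2]=\frac{|\Scal|\sigma^2}{2\tau^4}.
\end{equation}
Since $s\le\tau$ and $\sigma\le\min\{\tau,1\}$, both $s^2\E_t[h^2]$ and $s^4\E_t[h^2]$ are at most $N/2$. We also have $H\le1/(2\sigma)\le1/(2\epsilon)$.

Let $\theta'$ and $A'$ be the values after Line 7, and let $u:=\eta hWs^2$. Then $|u|\le\eta|\zeta|\le1/2$. Consequently $A'$ is positive definite, $\det A'=(1+u)\det A$, and $x^\top A'^{-1}x=s^2/(1+u)\le2s^2$.

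Put $X:=\|\theta-\theta_*\|_A^2$. The projection in Line 3 does not increase $X$, and after it $e=x^\top(\theta-\theta_*)$. Let $X'$ be the value of $X$ after Line 7. Expanding the square and using $|Y-cW|\le2$, we get
\begin{equation}\label{eq:D}
X'-X\le D:=\eta he\big(We+2(Y-cW)\big)+8\eta^2h^2s^2 .
\end{equation}
By \eqref{eq:moments},
\begin{equation}\label{eq:ED}
\E_t[D]\le-\eta\beta He^2+4\eta^2N .
\end{equation}
Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we also have $\E_t[\log(1+u)]\ge\eta\beta Hs^2-\eta^2N/2$. Therefore the potential $\Phi:=X-\log\det(A/d_T)$ satisfies
\[
\E_t[\Phi']-\Phi\le-\eta\beta H(e^2+s^2)+5\eta^2N .
\]

Initially $\Phi\le d_T\le\Gamma$. In each round the trace of $A$ grows in conditional expectation by at most $\eta H\le1$. By the AM--GM inequality, Jensen's inequality and Lemma \ref{lem:gamma}, the final matrix satisfies
\[
\E\log\det(A/d_T)\le d\log\frac{\E\,\tr A}{d\,d_T}\le d\log\Big(1+\frac{T}{d\,d_T}\Big)\le\Gamma .
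\]
So the final potential has expectation at least $-\Gamma$. Summing over rounds gives
\[
\E\sum_t\beta_tH_t(e_t^2+s_t^2)\le\frac{2\Gamma}\eta+5\eta NT=7\sqrt{N\Gamma T}.
\]
It remains to check that $H(e^2+\sigma^2)\le5\beta H(e^2+s^2)+\epsilon/2$.
\begin{itemize}
\item If $s\le1$, then $\beta=1$, $\sigma^2\le s^2+\epsilon^2$ and $H\epsilon^2\le\epsilon/2$.
\item If $s>1$, then $\sigma=1$ and $\beta s^2=1$, so $e^2+\sigma^2\le5=5\beta s^2$.
\end{itemize}
The total is at most $35\sqrt{N\Gamma T}+\epsilon T/2\le36\sqrt{N\Gamma T}$.
\end{proof}

\section{Proof of Lemma \ref{lem:round}}
\begin{proof}
If $|e|\le\sigma$, then $w_e=\sigma$. Otherwise $w_e<2|e|$. This proves the first two claims.

If $\rho(c)\ne0$, then $\min\{c,\mu\}<m\le\max\{c,\mu\}$. In that case $m\in I(w_e)$ and $|\mu-m|\le|e|$. Hence $\rho(c)\le|e|\,\ind[m\in I(w_e)]$.

A perturbation by $\pm w$ changes the regret only if $m\in I(w)$, and then by at most $|\mu-m|\le|e|+w$. Using $w\ge\sigma$, we get
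\[
\E_t[\rho(b)]-\rho(c)\le\sum_{w\in\Scal}\frac{\sigma^2}{2w^2}(|e|+w)\,\ind[m\in I(w)]\le H(2\sigma|e|+2\sigma^2)\le3H(e^2+\sigma^2).\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:intervals}}
\begin{proof}
We may assume that the samples are images of i.i.d.\ uniform variables under the quantile function of $G$. The preimage of an interval $I$ is then an interval of length $G(I)$. So it suffices to treat the uniform distribution on $[0,1]$.

For $Z\sim\mathrm{Bin}(n,p)$ we have $\E[2^Z]\le e^{np}\le2^{2np}$ and $\E[2^{-Z}]\le e^{-np/2}\le2^{-np/2}$. By Markov's inequality, each of the events $\{Z\ge2np+y\}$ and $\{Z\le np/2-y\}$ has probability at most $2^{-y}$.

Take $y=\log_2(2T^3)$. There are at most $n^2\le T^2$ intervals with distinct endpoints in $\{0,1/n,\dots,1\}$. With probability at least $1-1/T$, each of them, of length $p$ and empirical mass $\hat p$, satisfies
\[
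\hat p\le2p+y/n\qquad\text{and}\qquad p\le2\hat p+2y/n .
\]
An arbitrary interval lies between two such intervals, the inner one possibly empty, whose lengths differ from its own by at most $2/n$. It therefore satisfies $\hat p\le2p+(y+4)/n$ and $p\le2\hat p+(2y+2)/n$. Both additive terms are at most $\xi$.
\end{proof}

\section{Proof of Lemma \ref{lem:radius}}
\begin{proof}
We use the notation of Appendix \ref{app:potential}. Let $X_t$ be the value of $X$ at the start of round $t$. If $X_t\le B^2$, then $|e|\le Bs$ by the Cauchy--Schwarz inequality. This implies $|e|\le B\sigma$, since $s\le\sigma$ when $s\le1$, and $|e|\le2\le B\sigma$ when $s>1$. So it suffices to bound the probability that $\max_tX_t>B^2$.

By \eqref{eq:rule-adv}, $|h|s\le2B$. If $X_t\le B^2$, then \eqref{eq:D} and $\eta\le1/8$ give
\[
|D_t|\le\eta|h|s\,(6B+16\eta B)\le8\eta B|h|s .
\]
Let $\widetilde D_t:=D_t\,\ind[\max_{j\le t}X_j\le B^2]$. Using \eqref{eq:ED}, $s^2\E_t[h^2]\le N/2$ and $\eta^2N=\Gamma/T$, we obtain
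\[
|\widetilde D_t|\le16\eta B^2,\qquad\E_t[\widetilde D_t]\le4\Gamma/T,\qquad\E_t[\widetilde D_t^2]\le32B^2\Gamma/T .
\]
Put $L:=\log(2T)$ and $\nu:=2L/B^2$. Then $\nu|\widetilde D_t|\le32\epsilon L\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
\[
\E\exp\Big(\nu\sum_t\widetilde D_t\Big)\le\exp\big(4\nu\Gamma+32\nu^2B^2\Gamma\big).
\]
If some $X_t$ exceeds $B^2$, then $\sum_t\widetilde D_t\ge B^2-X_1\ge B^2-\Gamma$. By Markov's inequality, this has probability at most
\[
\exp\Big(-2L+\frac{L(10\Gamma+128L\Gamma)}{B^2}\Big)\le e^{-L}=\frac1{2T},
\]
where we used $L\le2\Gamma$, $\Gamma\ge1$ and $B=20\Gamma$.
\end{proof}

\section{Proof of Lower Bound}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Each of $k$ coordinates of $\theta_*$ hides $J$ signs in a base-$4$ expansion. The contexts test these signs one at a time, and each test is against the atom of the HOB at $1/4$.

\paragraph{Parameters.}
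Let $k:=\min\{d-1,\lfloor\sqrt T\rfloor\}$, so that $d_T/2\le k\le d_T$. Let $u:=T/k^2\ge1$, and let $J$ be the smallest positive integer with $J16^J\ge8u$. If $J\ge2$, minimality gives $8u>(J-1)16^{J-1}\ge8J$. In all cases, therefore,
\[
J\le u\qquad\text{and}\qquad8u\le J16^J\le256u .
\]
Since $32^J\ge8u\ge2+u$, we have $J\ge\frac14\log(2+u)$, and hence $kJ\ge\Gamma/8$. Put
\[
n:=\Big\lfloor\frac T{kJ}\Big\rfloor,\qquad\Delta:=\frac{4^{-J}}{2\sqrt k}\le\frac18 .
\]
Because $kJ\le ku\le T$, these satisfy
\begin{equation}\label{eq:lbparams}
nkJ\ge\frac T2,\qquad n\Delta^2\le\frac{u}{4J16^J}\le\frac1{32},\qquad\Delta\ge\frac1{32}\sqrt{\frac{kJ}T}.
\end{equation}

\paragraph{Instances.}
Let $\mathbf e_0,\dots,\mathbf e_k$ be orthonormal vectors in $\R^d$. For $s\in\{-1,1\}^{k\times J}$ define
\[
\gamma_{i,j}:=\frac1{\sqrt k}\sum_{l\le j}s_{il}4^{-l}\quad(0\le j\le J),\qquad
\theta_*:=\frac12\mathbf e_0+\sum_{i=1}^k\gamma_{i,J}\,\mathbf e_i .
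\]
The first $nkJ$ rounds form blocks of length $n$, indexed by $(i,j)\in[k]\times[J]$ in lexicographic order. Throughout block $(i,j)$ the context is
\[
x=\Big(\frac12-2z_j\gamma_{i,j-1}\Big)\mathbf e_0+z_j\,\mathbf e_i,\qquad z_j:=\frac{4^{j-J}}2 .
\]
Any remaining rounds have context $\mathbf e_0/2$. For each $s$ this is a deterministic sequence. Since $|\gamma_{i,j}|\le1/(3\sqrt k)$ and $z_j\le1/2$, we have $\|\theta_*\|_2^2\le\frac14+\frac19$ and $\|x\|_2^2\le(\frac56)^2+\frac14<1$. In block $(i,j)$,
\begin{equation}\label{eq:lbmean}
\mu=\theta_*^\top x=\frac14+\Delta\sum_{l\ge j}s_{il}4^{j-l}.
\end{equation}
Thus $s_{ij}(\mu-\frac14)\ge\frac23\Delta$ and $\mu\in[\frac1{12},\frac5{12}]$. We set $v_{t,0}=0$ and draw $v_{t,1}\sim\mathrm{Bern}(\mu_t)$, independently over time and of the HOBs. We even reveal $m_t$ and both outcomes after every round.

\paragraph{Testing one sign.}
Call a bid in block $(i,j)$ \emph{wrong} if $s_{ij}=1$ and $b_t<1/4$, or if $s_{ij}=-1$ and $b_t\ge1/4$. The HOB is independent of the bid and equals $1/4$ with probability $\alpha$, and $\rho_t\ge0$. So a wrong bid has expected regret at least $\frac23\alpha\Delta$.

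Consider two instances that differ only in $s_{ij}$. Their contexts agree up to the end of block $(i,j)$. By \eqref{eq:lbmean}, up to that time their means differ only in the blocks $(i,l)$ with $l\le j$, where the difference is $2\Delta4^{l-j}$. For $p,p'\in[\frac1{12},\frac5{12}]$,
\[
\KL\big(\mathrm{Bern}(p)\,\|\,\mathrm{Bern}(p')\big)\le\frac{(p-p')^2}{p'(1-p')}\le14(p-p')^2 .
\]
Hence the KL divergence between the two laws of everything observed up to the end of block $(i,j)$ is at most
\[
14n\cdot4\Delta^2\sum_{l\le j}16^{l-j}\le60n\Delta^2\le2 .
\]
By Lemma \ref{lem:bh}, in each round of the block the two probabilities of a wrong bid sum to at least $e^{-2}/2$.

Now draw $s$ uniformly. In every round of every block, the bid is wrong with probability at least $e^{-2}/4$. By \eqref{eq:lbparams}, the average regret is at least
\[
nkJ\cdot\frac{2\alpha\Delta}3\cdot\frac1{4e^2}\ge\frac{\alpha\sqrt{kJT}}{384e^2}\ge10^{-4}\alpha\sqrt{\Gamma T}.
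\]
Some $s$ attains at least this average.
\end{proof}

\section{Auxiliary Lemmata}

\begin{lemma}[Bretagnolle--Huber inequality \cite{bh}]\label{lem:bh}
For probability measures $\mathsf P,\mathsf Q$ on the same space and any event $E$,
\[
\mathsf P(E)+\mathsf Q(E^c)\ge\tfrac12\exp\big(-\KL(\mathsf P\|\mathsf Q)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:gamma}
For all $d,T\ge1$,
\[
1\le d_T\le\Gamma,\qquad d\log\Big(1+\frac T{d\,d_T}\Big)\le\Gamma,\qquad\frac12\log(2T)\le\Gamma\le2\sqrt T .
\]
\end{lemma}
\begin{proof}
Let $y:=\sqrt T/d_T\ge1$ and $\ell:=\log(2+y^2)>1$, so that $\Gamma=d_T\ell$. The first claim follows. The second is immediate if $d=d_T$. Otherwise $d_T=\sqrt T$, and its left side is at most $T/d_T=d_T\le\Gamma$. For the third,
\[
\log(2T)=2\log d_T+\log(2y^2)\le2(d_T-1)\ell+2\ell=2\Gamma,
\]
and $\ell\le\log3+2\log y\le2y$ gives $\Gamma\le2d_Ty=2\sqrt T$.
\end{proof}

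\end{document}
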